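\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\newcommand{\KK}{\mathbb K}

\title[First conformal eigenvalue of the Klein bottle]
{The first conformal eigenvalue of the Klein bottle up to Lawson's modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The conformal classes of the Klein bottle are indexed by a modulus $a>0$. The product $\lambda_1A$ of the first eigenvalue and the area has maximum $12\pi E(2\sqrt2/3)$, attained in the class $a_0=2K(1/2)$. We prove the sharp bound for $\lambda_1A$ in every class with $0<a\le a_0$, and we find all cases of equality. The bound is expressed by complete elliptic integrals. The maximizers are Liouville metrics, and for $a<a_0$ their isometry group is finite. We also show that, on both sides of $a_0$, the maximal value drops at least linearly in $|a-a_0|$. The proof rests on an explicit family of test maps built from Lam\'e functions.
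\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Let $\lambda_1(g)$ be the least positive eigenvalue of the Laplacian of a metric $g$ on a closed surface, and let $A(g)$ be the area. The supremum of $\lambda_1A$ is $8\pi$ on the sphere \cite{H}, $12\pi$ on the projective plane \cite{LY}, and $8\pi^2/\sqrt3$ on the torus \cite{N}. On the Klein bottle it is
$$\Lambda_0=12\pi E(2\sqrt2/3)\simeq 13.365\,\pi .$$
Up to scaling, this value is attained only by a metric of revolution $g_0$ coming from the bipolar surface of Lawson's torus $\tau_{3,1}$. This was conjectured by Jakobson, Nadirashvili and Polterovich \cite{JNP} and proved by El Soufi, Giacomini and Jazar \cite{EGJ}. Cianci, Karpukhin and Medvedev \cite{CKM} completed the proof by treating conical singularities.

A finer problem is to find the best bound in each conformal class. Petrides \cite{Pet} showed that this bound is always attained, possibly with conical singularities. Its value is known when the class contains a metric minimally immersed in a sphere by first eigenfunctions \cite{LY,MR,EI}. On tori, Morozov \cite{Mo} constructed candidates with a circle of symmetries in every class. The preprint \cite{S} proves that maximizers on tori have such a symmetry, and combines this with Morozov's classification.

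\medskip
{\it Which metrics are conformally maximal on the Klein bottle?}
\medskip

For $a>0$, let $\KK_a$ be the quotient of $\mathbb R^2$ by the group generated by $(x,y)\mapsto(x+\pi,-y)$ and $(x,y)\mapsto(x,y+a)$, with the flat metric $g_a=dx^2+dy^2$. Every Riemannian Klein bottle is conformal to exactly one $\KK_a$. Set
$$\Lambda(a)=\sup\{\lambda_1(g)A(g):\ g=fg_a,\ f>0\text{ smooth}\}.$$
We write $K(k)$, $E(k)$ for the complete elliptic integrals of modulus $k$, and $k'=\sqrt{1-k^2}$. The metric $g_0$ has modulus $a_0=2K(1/2)\simeq3.37$. Girouard \cite{G} studied $\Lambda(a)$ as $a\to0$ and $a\to\infty$, but the only exact value we know of in the literature is $\Lambda(a_0)=\Lambda_0$. We determine $\Lambda$ on the whole interval $(0,a_0]$.

\begin{theorem}\label{main}
Let $0<a\le a_0$. There is exactly one pair $k>0$, $l\ge0$ with $k^2+l^2<1$ such that, for $\kappa=4K(k)/a$ and $\nu=2K(l)/\pi$,
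\begin{equation}\label{closing}
\kappa k=\nu l',\qquad
\int_0^\pi\frac{\kappa^2k'\sqrt{\kappa^2-\nu^2}}{\kappa^2-\nu^2\dn^2(\nu x,l)}\,dx=2\pi .
\end{equation}
Every metric $g=fg_a$ on $\KK_a$ satisfies
\begin{equation}\label{bound}
\lambda_1(g)A(g)\le\frac{4a}{\pi}K(l)\big(2E(l)-K(l)\big)+\frac{16\pi}{a}K(k)\big(2E(k)-K(k)\big).
\end{equation}
Equality holds if and only if $f$ is a constant multiple of $\rho(x-t,y)$ for some $t\in\mathbb R$, where
\begin{equation}\label{rho}
\rho=\kappa^2-\nu^2+2\nu^2\dn^2(\nu x,l)-2\kappa^2k^2\sn^2(\kappa y+K(k),k).
\end{equation}
For $a<a_0$ one has $l>0$, and $\lambda_1(\rho g_a)=1$ has multiplicity $4$.
\end{theorem}

At $a=a_0$ we have $(k,l)=(1/2,0)$. Then $\rho g_a$ is homothetic to $g_0$, and the right-hand side of \eqref{bound} is $2\pi(8E(1/2)-3K(1/2))=\Lambda_0$; see \cite{Pen} for this identity. For $a<a_0$, the function $\rho$ depends on both variables. The maximizers then form a circle of mutually isometric metrics, and none of them is a metric of revolution. So the reduction to one variable used in \cite{JNP,EGJ}, and on tori, is not available.

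Our second result sharpens the inequality of \cite{EGJ} in every conformal class other than that of $g_0$.

\begin{theorem}\label{linear}
On $(0,a_0)$ the function $\Lambda$ is smooth, with $\Lambda'(a)=\pi(\kappa^2-\nu^2)>3\pi/4$, and $\Lambda'(a)\to3\pi$ as $a\to a_0$. Moreover, there is $c>0$ such that, for all $a>0$ and all metrics $g$ conformal to $g_a$,
\begin{equation}\label{deficit}
\lambda_1(g)A(g)\le 12\pi E(2\sqrt2/3)-c\min\{1,|a-a_0|\}.
\end{equation}
The exponent $1$ of $|a-a_0|$ is optimal on each side of $a_0$.
\end{theorem}

Thus $\Lambda$ has a corner at its maximum. Stability near $g_0$, with quadratic rates, is studied in \cite{KNPS}. We do not determine $\Lambda(a)$ for $a>a_0$; there we prove only \eqref{deficit}.

The proof of Theorem \ref{main} starts from Hersch's balancing argument \cite{H}. The maximizer comes from a harmonic map to $\mathbb S^3$ which is not conformal, and M\"obius transformations can increase the energy of such a map. We therefore use them in two of the four directions only. The other two directions are balanced by varying the modulus $l$ and translating in $x$. That families more general than M\"obius orbits should give sharp bounds is the idea behind the min-max theory of Karpukhin and Stern \cite{KS}. Here the family is explicit, and its maximal energy can be computed.

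Section 2 reduces the upper bound to three properties of a family of maps. Section 3 constructs the family and proves both theorems.

\section{Preliminaries: reduction of the problem}

Integrals over $\KK_a$ are taken with respect to $dx\,dy$ on $[0,\pi]\times[0,a]$, and $\langle\cdot\rangle$ denotes the mean over this rectangle. We write $\Delta=\partial_x^2+\partial_y^2$. Translations in $x$, and the translation by $a/2$ in $y$, are isometries of $\KK_a$. We regard $\mathbb S^3$ as the unit sphere of $\mathbb R^2\times\mathbb C$.

\begin{proposition}\label{red}
Let $\Psi_l=(F_l,Z_l):\KK_a\to\mathbb S^3$, $0\le l\le l_1$, be a continuous family of maps, smooth for $l<l_1$. Put $e_l=|d\Psi_l|^2$, and assume the following.
\begin{enumerate}
\item[(a)] Each $\log|Z_l|$ is integrable. The translation $x\mapsto x+\pi$ preserves $Z_l$ and changes the sign of the second component of $F_l$ only. The translation $y\mapsto y+a/2$ preserves $e_l$ and changes the sign of $F_l$.
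\item[(b)] $F_0$ and $e^{-2ix}Z_0$ do not depend on $x$, and $\operatorname{Re}Z_{l_1}<0$ almost everywhere.
\item[(c)] For $l<l_1$, every unit vector $\xi\in\mathbb R^2$ and every $n\ge1$,
$$(2n+1)\langle e_l\,(\xi\cdot F_l)^{2n}\rangle<\langle e_l\rangle .$$
\end{enumerate}
Then for every metric $g=fg_a$ there are $l<l_1$ and $t\in\mathbb R$ such that $\lambda_1(g)A(g)\le\int e_l$. If equality holds, then $\lambda_1(g)f=e_l(x-t,y)$.
\end{proposition}

\begin{proof}
For $\beta\in\mathbb R^2$ put $\beta_0=\sqrt{1+|\beta|^2}$. The M\"obius transformation
$$\gamma_\beta(F,Z)=\frac1{\beta_0+\beta\cdot F}\Big(F+\beta+\frac{\beta\cdot F}{1+\beta_0}\,\beta,\ Z\Big)$$
of $\mathbb S^3$ has conformal factor $(\beta_0+\beta\cdot F)^{-1}$. Given $(l,t)$, let $\Psi=(F,Z)=\Psi_l(x-t,y)$ and consider
$$\mathcal B(\beta)=\int\log(\beta_0+\beta\cdot F)\,f$$
as a function of the point $(\beta_0,\beta)$ of the hyperbolic plane.

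Along a geodesic, the logarithm has the form $\log(c_+e^s+c_-e^{-s})$, with $c_\pm>0$ wherever $Z\ne0$. Hence $\mathcal B$ has positive definite Hessian. It tends to $+\infty$ at infinity, because $\beta_0+\beta\cdot F\ge\beta_0|Z|^2/2$. So it has a unique critical point $\beta(l,t)$, which is continuous in $(l,t)$ by the implicit function theorem. The critical point equation says that the first two components of $\gamma_\beta\Psi$ have mean zero for $g$.

Let $\zeta(l,t)\in\mathbb C$ be the integral, for $g$, of the last component of $\gamma_{\beta(l,t)}\Psi$. By (a) and the uniqueness of $\beta$, it is $\pi$-periodic in $t$. By (b),
$$\zeta(0,t)=e^{-2it}\zeta(0,0),\qquad \operatorname{Re}\zeta(l_1,t)<0 .$$
If $\zeta$ never vanished, the loops $\zeta(0,\cdot)$ and $\zeta(l_1,\cdot)$ would be homotopic in $\mathbb C\setminus\{0\}$, with winding numbers $-1$ and $0$. Therefore $\zeta(l,t)=0$ for some $t$ and some $l<l_1$.

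All four components of $\gamma_\beta\Psi$ now have mean zero. Write $\beta/\beta_0=r\xi$ with $0\le r<1$ and $|\xi|=1$. The odd moments of $\xi\cdot F_l$ with weight $e_l$ vanish by (a). Summing the four Rayleigh inequalities gives
$$\lambda_1(g)A(g)\le\int\frac{(1-r^2)\,e_l}{(1+r\,\xi\cdot F_l)^2}
=(1-r^2)\sum_{n\ge0}(2n+1)r^{2n}\int e_l(\xi\cdot F_l)^{2n}.$$
By (c), this is at most $\int e_l$, with strict inequality if $r>0$. In the case of equality, $\beta=0$ and $-\Delta\Psi=\lambda_1(g)f\Psi$. Since $|\Psi|=1$, it follows that $\lambda_1(g)f=|d\Psi|^2$.
\end{proof}

We use the standard formulas for Jacobi's functions \cite[Chapter XXII]{WW}, and
\begin{equation}\label{KE}
\frac{dK}{dk}=\frac{E-k'^2K}{kk'^2},\qquad \frac{dE}{dk}=\frac{E-K}{k}.
\end{equation}
The mean of $\dn^2(\cdot,k)$ over a period is $E/K$. Since $\dn(s)\dn(s+K)=k'$, the inequality between arithmetic and geometric means gives
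\begin{equation}\label{mean}
k'\le E(k)/K(k)\le1 .
\end{equation}

\section{Study of the test maps: proof of results}

\subsection{The family of maps}
Fix $0<a\le a_0$. For $l\in[0,1)$, define $k$, $\kappa$, $\nu$ by
$$\nu=\frac{2K(l)}\pi,\qquad\kappa=\frac{4K(k)}a,\qquad\kappa k=\nu l' .$$
The last equation reads $kK(k)=\frac a{2\pi}l'K(l)$. By \eqref{KE}, the function $l'K(l)$ decreases strictly from the value $\pi/2$. So $k$ and $\kappa$ decrease strictly with $l$, while $\nu$ increases from $1$ to $\infty$. Since $kK(k)\le a_0/4=\frac12K(\frac12)$, we always have
$$k\le1/2 .$$
At $l=0$ we have $\kappa=1/k\ge2$, with equality only if $a=a_0$. Hence there is a unique $l_1\in(0,1)$ at which $\kappa=\nu$. The condition $l<l_1$ is equivalent to $k^2+l^2<1$.

For $l\le l_1$, let $S,C,D$ be the functions $\sn,\cn,\dn$ of argument $\kappa y+K(k)$ and modulus $k$. They are $a$-periodic in $y$; $S$ and $D$ are even and $C$ is odd. Set
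$$U=\frac\nu\kappa\dn(\nu x,l),\qquad V=\frac{\nu l}{\kappa k'}\cn(\nu x,l),\qquad z=\sqrt{1-V^2}.$$
The functions $U$ and $z$ are $\pi$-periodic, and $V$ is $\pi$-antiperiodic. They satisfy
$$U^2=k^2+k'^2V^2=1-k'^2z^2,\qquad z_0^2:=z(0)^2=\frac{\kappa^2-\nu^2}{\kappa^2k'^2}.$$
Put
$$H=\kappa^2-\nu^2,\qquad P=\kappa^2(U^2-k^2S^2)=\kappa^2(D^2-k'^2z^2)\ge0 .$$
The function $\rho$ of \eqref{rho} is then $2P+H$.

For $l<l_1$, define
$$j=\kappa z_0,\qquad\theta_0(x)=\int_0^x\frac{j}{z^2},\qquad X=ze^{i\theta_0},\qquad p=\frac{\theta_0(\pi)}{\pi}.$$
The second equation in \eqref{closing} is exactly $p=2$. To close up the phase for the other values of $l$, put $\omega=2-p$ and
$$\theta=\begin{cases}\theta_0+\omega x&\text{if }p\le2,\\ 2\theta_0/p&\text{if }p\ge2.\end{cases}$$
Then $\theta(x+\pi)=\theta(x)+2\pi$. Since $U^2S^2+V^2C^2+z^2D^2=1$, the formula
$$\Psi_l=(US,\ VC,\ zDe^{i\theta})$$
defines a smooth map $\KK_a\to\mathbb S^3$.

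\begin{proposition}\label{family}
These maps have the following properties.
\begin{enumerate}
\item There is a unique $l_*\in[0,l_1)$ with $p=2$, and $l_*=0$ if and only if $a=a_0$. The family extends continuously to $l=l_1$ and satisfies {\rm(a)} and {\rm(b)}.
\item $\langle e_l\rangle<\langle e_{l_*}\rangle$ for $l\ne l_*$, and $e_{l_*}=\rho$.
\item The family satisfies {\rm(c)}.
\item For $l=l_*$ one has $\lambda_1(\rho g_a)=1$. The multiplicity is $4$ if $l_*>0$.
\end{enumerate}
\end{proposition}

\subsection{Differential identities}
The equation for $\cn$, together with $UU'=k'^2VV'=-k'^2zz'$, gives for $l<l_1$
\begin{equation}\label{first}
\begin{gathered}
V'^2=\kappa^2U^2(z^2-z_0^2),\qquad U'^2=\kappa^2k'^4V^2(z^2-z_0^2),\\
z'^2=\kappa^2(1-k'^2z^2)(1-z^2)(1-z_0^2/z^2).
\end{gathered}
\end{equation}
Here primes on functions denote derivatives. Introduce the Lam\'e operators
$$L_1=-\partial_x^2-2\kappa^2U^2+\nu^2+\kappa^2k^2,\qquad
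L_2=-\partial_y^2+2\kappa^2k^2S^2-\kappa^2(1+k^2).$$
Then $L_1+L_2=-\Delta-\rho$, and
\begin{equation}\label{lame}
\begin{aligned}
L_1U&=0,&L_1V&=\kappa^2k^2V,&L_1X&=\kappa^2X,\\
L_2S&=0,&L_2C&=-\kappa^2k^2C,&L_2D&=-\kappa^2D .
\end{aligned}
\end{equation}
Five of these are the usual second order equations of Jacobi's functions. The function $X$ is Hermite's solution of Lam\'e's equation. To check it, note that $X''=(z''-j^2z^{-3})e^{i\theta_0}$, and that differentiating \eqref{first} gives
$$z''-j^2z^{-3}=-(2\kappa^2U^2-\kappa^2k^2+H)z .$$
Consequently $\hat\Psi=(US,VC,XD)$ is a unit vector satisfying $-\Delta\hat\Psi=\rho\hat\Psi$ on $\mathbb R^2$. In particular $|d\hat\Psi|^2=\rho$.

The map $N=(US,VC,zD)$ takes values in $\mathbb S^2$, and
\begin{equation}\label{Nmap}
|N_y|^2=P,\qquad N_x\cdot N_y=0,\qquad|N_x|^2=P\,(1-z_0^2/z^2).
\end{equation}
The first two identities follow from $N_y=\kappa(UCD,-VSD,-k^2zSC)$. For the third, \eqref{first} gives
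$$|N_x|^2=\kappa^2(1-z_0^2/z^2)\big[k'^4z^2V^2S^2+z^2U^2C^2+U^2V^2D^2\big].$$
The bracket is affine in $S^2$. It equals $U^2$ at $S=0$ and $U^2-k^2$ at $S^2=1$, so it equals $P/\kappa^2$.

Now $e_l=|dN|^2+z^2D^2\theta'^2$ and $\rho=|dN|^2+z^2D^2\theta_0'^2$. Hence
\begin{equation}\label{density}
e_l=\begin{cases}
2P+H+(2j\omega+\omega^2z^2)D^2&\text{if }p\le2,\\[2pt]
\frac4{p^2}(2P+H)+\big(1-\frac4{p^2}\big)(2-z_0^2/z^2)P&\text{if }p\ge2 .
\end{cases}
\end{equation}

\subsection{Dependence on $l$}
Put $d=\langle D^2\rangle=E(k)/K(k)$, $\delta=E(l)/K(l)$ and $J=dj$. A dot denotes $\partial/\partial l$. We claim that
\begin{equation}\label{mono}
\frac{\partial}{\partial l}\langle\rho\rangle=2J\dot p,\qquad \dot J<\dot p<0\qquad(0<l<l_1).
\end{equation}

Differentiate $\int|d\hat\Psi|^2$ over $[0,\pi]\times[0,a]$ and integrate by parts. The interior term vanishes because $\hat\Psi\cdot\partial_l\hat\Psi=0$. The horizontal boundary terms cancel by periodicity. At $x=0$ and $x=\pi$ we have $U'=V'=z'=0$, so that $\hat\Psi_x\cdot\partial_l\hat\Psi=jD^2\dot\theta_0$. Since $\theta_0(0)=0$ and $\theta_0(\pi)=\pi p$, the first identity in \eqref{mono} follows.

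On the other hand,
\begin{equation}\label{meanrho}
\langle\rho\rangle=\nu^2(2\delta-1)+\kappa^2(2d-1).
\end{equation}
With $\sigma=2\nu^2/(ll'^2)$, formulas \eqref{KE} give
$$\partial_l(\nu^2)=\sigma(\delta-l'^2),\quad\partial_l(\nu^2l^2)=\sigma\delta l^2,\quad
\partial_l(\kappa^2k^2)=\partial_l(\nu^2l'^2)=-\sigma l'^2(1-\delta).$$
They also give, for any modulus $k$,
$$\frac{d}{dk}\big[K(2E-K)\big]=-\frac{1-E/K}{k^2}\,\frac d{dk}(k^2K^2).$$
Apply this to both terms of \eqref{meanrho}, using $(1-d)/k^2=\langle S^2\rangle$. We obtain
$$-2J\dot p=\sigma(1-\delta)\big(\delta-l'^2\langle S^2\rangle\big).$$
Since $\delta\ge l'$ by \eqref{mean}, this yields
$$0<-2J\dot p<\sigma\delta(1-\delta).$$

Next, $J^2=(d/k')^2(\kappa^2-\nu^2)$. The factor $d/k'$ is at least $1$. It increases with $k$, since its logarithmic derivative is $(1-d)(d-k'^2)/(kk'^2d)>0$. As $k$ and $\kappa$ decrease with $l$,
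$$-2J\dot J\ge\partial_l(\nu^2)=\sigma(\delta-l'^2)\ge\sigma\delta(1-\delta).$$
The last step is $\delta\ge l'$ again. This proves \eqref{mono}.

\subsection{Proof of Proposition \ref{family}(1)}
The function $X$ solves $L_1X=\kappa^2X$ with $X(0)=z_0$ and $X'(0)=i\kappa$. It therefore converges in $C^1_{\rm loc}$ as $l\to l_1$. The limit is purely imaginary and has modulus $z=|\sn(\nu x,l_1)|$, so it is $i\sn(\nu x,l_1)$.

For $l$ near $l_1$ it follows that $\operatorname{Im}X>0$ on $(0,\pi/2]$, and that $\theta_0(\pi/2)\to\pi/2$. The symmetry $z(\pi-x)=z(x)$ gives $\theta_0(\pi/2)=\pi p/2$. Hence $p\to1$.

At $l=0$ we have $z\equiv1$ and $p=\kappa\ge2$, with equality only if $a=a_0$. Since $p$ decreases strictly, the assertions about $l_*$ follow.

As $l\to l_1$, the last component $XDe^{i\omega x}$ of $\Psi_l$ converges uniformly to
$$Z_{l_1}=i\sn(\nu x,l_1)\,De^{ix}.$$
Its real part $-D\sn(\nu x,l_1)\sin x$ is negative for $0<x<\pi$. At the other end, $\Psi_0=(kS,0,De^{2ix})$. This proves (b).

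The symmetries in (a) hold because $y\mapsto y+a/2$ changes $(S,C,D)$ into $(-S,-C,D)$, and $x\mapsto x+\pi$ changes the sign of $V$. Finally, $\log(zD)$ is integrable, since $z$ is either positive or equal to $|\sn(\nu x,l_1)|$.

\subsection{Proof of Proposition \ref{family}(2)}
We have $e_l-\rho=z^2D^2(\theta'^2-\theta_0'^2)$ and $\langle z^2D^2\theta_0'^2\rangle=Jp$. Hence
$$\langle e_l\rangle=\langle\rho\rangle+2J\omega+\eta\,\omega^2,$$
where $\eta=d\langle z^2\rangle$ if $p\le2$, and $\eta=J/p$ if $p\ge2$. In both cases $\eta\le1$, because $z\le1$ and $J\le j\le p$. Thus
$$\langle e_l\rangle\le G(l):=\langle\rho\rangle+2J\omega+\omega^2,$$
with equality at $l_*$, where $e_l=\rho$. Since $\dot\omega=-\dot p$, \eqref{mono} gives
$$\dot G=2\omega(\dot J-\dot p).$$
Now $\omega<0$ for $l<l_*$ and $\omega>0$ for $l>l_*$. So $G$ has a strict global maximum at $l_*$.

\subsection{Proof of Proposition \ref{family}(3)}
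Let $\phi=\xi_1US+\xi_2VC$ with $|\xi|=1$. It is a coordinate function of both $\hat\Psi$ and $N$. By \eqref{lame} and \eqref{Nmap},
\begin{equation}\label{grad}
-\Delta\phi=(2P+H)\phi,\qquad|d\phi|^2\le P(1-\phi^2).
\end{equation}
Let $M_n(x)$ be the mean of $\phi^{2n}$ in $y$. Odd powers of $C$ do not contribute to it. So $M_n$ is a polynomial in $U^2$ and $V^2$ with nonnegative coefficients, and hence a nonincreasing function of $z$.

By \eqref{density}, we can write
$$e_l=\alpha P+Q_1+Q_2D^2,$$
where $Q_1>0$ is a constant, and $\alpha$, $Q_2$ are smooth, nonnegative, nondecreasing functions of $z$. We treat $\alpha P$ and the remaining terms separately.

\smallskip
\noindent\emph{The term $\alpha P$.} Multiply the equation in \eqref{grad} by $\alpha\phi^{2n-1}$ and integrate over $\KK_a$:
$$\langle\alpha(2P+H)\phi^{2n}\rangle=(2n-1)\langle\alpha\phi^{2n-2}|d\phi|^2\rangle+\frac1{2n}\langle\partial_x\alpha\,\partial_xM_n\rangle .$$
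The last term is nonpositive, and $H>0$. The gradient bound in \eqref{grad} therefore gives
$$(2n+1)\langle\alpha P\phi^{2n}\rangle\le(2n-1)\langle\alpha P\phi^{2n-2}\rangle .$$
By induction,
\begin{equation}\label{momP}
(2n+1)\langle\alpha P\phi^{2n}\rangle\le\langle\alpha P\rangle .
\end{equation}
The same proof applies with $\alpha\equiv1$.

\smallskip
\noindent\emph{The remaining terms.} Put $m_n=(2n+1)\langle\phi^{2n}\rangle$. Chebyshev's inequality for oppositely ordered functions gives
$$\langle Q_2D^2\phi^{2n}\rangle\le\langle Q_2M_n\rangle\le\langle Q_2\rangle\langle\phi^{2n}\rangle
=\frac1d\langle Q_2D^2\rangle\langle\phi^{2n}\rangle .$$
Since $d\ge k'\ge\sqrt3/2>0.8$ and $Q_1>0$, condition (c) will follow from \eqref{momP} and
\begin{equation}\label{mn}
m_n\le0.8\qquad(n\ge1).
\end{equation}

The Cauchy--Schwarz inequality gives $\frac2\pi E(l)\le\sqrt{(1+l'^2)/2}$. Also $\nu^2(1+l'^2)=\nu^2+\kappa^2k^2\le\frac54\kappa^2$. Moreover $\kappa\ge2\pi/a_0>1.85$, because $K(1/2)<1.69$. Hence
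$$\langle U^2\rangle=\frac{2\nu E(l)}{\pi\kappa^2}\le\frac{\sqrt{5/8}}{\kappa}<0.43 .$$
Next,
$$\frac12\le\langle S^2\rangle=\frac{1-d}{k^2}\le\frac1{1+k'}<0.54 .$$
The lower bound holds because $\langle S^2\rangle$ is the mean of $\sin^2s$ on $[0,\pi/2]$ for the increasing weight $(1-k^2\sin^2s)^{-1/2}$. Since $V^2\le U^2$ and $\langle C^2\rangle\le\langle S^2\rangle$, we obtain
$$m_1\le3\langle U^2\rangle\langle S^2\rangle<0.7 .$$
Finally, $\phi^2\le U^2\le P/\kappa^2+k^2$ and $\langle P\rangle/\kappa^2\le0.43-k^2/2$. Using \eqref{momP} with $\alpha\equiv1$, we find for $n\ge2$
$$m_n\le\frac{2n+1}{2n-1}\Big(0.43+k^2\big(m_{n-1}-\tfrac12\big)\Big).$$
As $k^2\le1/4$, this gives $m_2\le\frac53(0.43+0.05)=0.8$. By induction, $m_n\le\frac75(0.43+0.075)<0.8$ for $n\ge3$. This proves \eqref{mn}.

\subsection{Proof of Proposition \ref{family}(4)}
Let $l=l_*$. The space $L^2(\KK_a)$ is the sum of two tensor products: $\pi$-periodic functions of $x$ with even functions of $y$, and $\pi$-antiperiodic functions of $x$ with odd functions of $y$. On each, the eigenvalues of $-\Delta-\rho$ are the sums of those of $L_1$ and $L_2$. We locate the lowest ones by \eqref{lame} and Sturm's oscillation theorem.

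Consider the first product. The function $U$ is positive. Since $p=2$, the functions $\operatorname{Re}X$ and $\operatorname{Im}X$ are $\pi$-periodic, with exactly two zeros per period. So the periodic spectrum of $L_1$ begins with $0,\kappa^2,\kappa^2$, and the next eigenvalue is larger. Even $a$-periodic functions of $y$ correspond to the Neumann problem on $[0,a/2]$, where $D$ has no zero and $S$ has one. The spectrum of $L_2$ there begins with $-\kappa^2,0$. The first product thus contributes one negative eigenvalue, and the kernel elements $US$, $D\operatorname{Re}X$, $D\operatorname{Im}X$.

Consider the second product. The functions $\cn(\nu x,l)$ and $\sn(\nu x,l)$ have one zero per period. They give the two lowest antiperiodic eigenvalues of $L_1$, namely $\kappa^2k^2=\nu^2l'^2$ and $\nu^2$. The function $C$ is the Dirichlet ground state of $L_2$ on $[0,a/2]$, with eigenvalue $-\kappa^2k^2$. The second product contributes no negative eigenvalue. Its kernel has dimension $1$ if $l>0$, and $2$ if $l=0$.

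So $-\Delta-\rho$ has exactly one negative eigenvalue. Equivalently, $0$ is the only Laplace eigenvalue of $\rho g_a$ below $1$. The kernel just found is the eigenspace for $\lambda_1=1$.

\subsection{Proof of Theorem \ref{main}}
Proposition \ref{family}(1) gives the existence and uniqueness of $(k,l)$. By Proposition \ref{red} and Proposition \ref{family}(1)--(3), every $g=fg_a$ satisfies
$$\lambda_1(g)A(g)\le\int e_{l_*}=\pi a\langle\rho\rangle .$$
By \eqref{meanrho}, this is \eqref{bound}. In the case of equality, the parameter given by Proposition \ref{red} must be $l_*$, and then $\lambda_1(g)f=\rho(x-t,y)$. Conversely, $\rho=2P+H$ is positive, and Proposition \ref{family}(4) shows that $\rho g_a$ and its translates give equality. \qed

\subsection{Proof of Theorem \ref{linear}: case $a\le a_0$}
For $a<a_0$ we have $\dot p<0$ at $l_*>0$. So $l_*$ and the harmonic map $\Psi=\Psi_{l_*}$ depend smoothly on $a$. Its energy is $\Lambda(a)$, and $|\Psi_x|^2-|\Psi_y|^2=H$.

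Rescale $y$ to work on a fixed rectangle. The variation of the map does not contribute to the derivative of the energy, since $\Psi$ is harmonic. Hence
$$\Lambda'(a)=\frac1a\int\big(|\Psi_x|^2-|\Psi_y|^2\big)=\pi H .$$
By \eqref{mono}, $J-p$ decreases strictly, and it tends to $-1$ as $l\to l_1$. So $J>1$ at $l_*$, and $H=k'^2J^2/d^2>3/4$.

For each fixed small $l>0$, one has $p<2$ when $a=a_0$, and hence when $a$ is close to $a_0$. Therefore $l_*\to0$ and $H\to3$ as $a\to a_0$. Integrating $\Lambda'$ gives \eqref{deficit} for $a\le a_0$.

\subsection{Proof of Theorem \ref{linear}: case $a>a_0$}
We first let $a$ be close to $a_0$. On $\KK_{a_0}$ we have $k=1/2$, $\kappa=2$ and $\rho=5-2S^2$. For $0<s<1$, the map
$$\Phi_s=\Big(\sqrt{1-\tfrac34s}\;S,\ \sqrt{1-s}\;Ce^{ix},\ \sqrt s\;De^{2ix}\Big)$$
takes values in $\mathbb S^4$ and satisfies $-\Delta\Phi_s=\rho\Phi_s$. One computes
$$|\partial_x\Phi_s|^2=1+3s-S^2,\qquad|\partial_y\Phi_s|^2=4-3s-S^2 .$$
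Thus $\Phi=\Phi_{1/2}$ is a conformal minimal immersion.

Transplant $\Phi_s$ to $\KK_a$ by rescaling $y$. Its M\"obius images have energies
$$\mathcal E(b)=\int_{\KK_{a_0}}\frac{1-|b|^2}{(1+b\cdot\Phi_s)^2}\,e,\qquad
e=\frac a{a_0}|\partial_x\Phi_s|^2+\frac{a_0}a|\partial_y\Phi_s|^2,$$
where $b\in\mathbb R^5$, $|b|<1$. Hersch's argument \cite{H,LY} gives $\Lambda(a)\le\sup_b\mathcal E(b)$. We claim that this supremum is $\mathcal E(0)$ when $(s,a)$ is close to $(1/2,a_0)$.

At $(1/2,a_0)$ we use the classical computation of \cite{LY,MR,EI}. Let $u=1+b\cdot\Phi$, and let $b^\perp$ be the component of $b$ normal to the surface in $\mathbb S^4$. Then
$$2\Delta\log u=\rho\,\frac{1-|b|^2+|b^\perp|^2}{u^2}-\rho .$$
If $b\neq0$, then $b^\perp\not\equiv0$. Otherwise the nonzero function $\phi=b\cdot\Phi$ would satisfy $\operatorname{Hess}\phi=-\phi\,\Phi^*g_{\mathbb S^4}$, which by Obata's theorem \cite{O} is possible only on a sphere. Integrating and using $u\le2$, we obtain $c_1>0$ such that
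\begin{equation}\label{strict}
\mathcal E(b)\le\Lambda_0-c_1|b|^2\qquad\text{at }(s,a)=(1/2,a_0).
\end{equation}

For all $(s,a)$ the gradient of $\mathcal E$ vanishes at $b=0$, because $e$ is a function of $S^2$ and so $\int e\,\Phi_s=0$. By \eqref{strict} and continuity, there is $r>0$ such that $\mathcal E$ is concave on $\{|b|\le r\}$ for all $(s,a)$ close to $(1/2,a_0)$. This proves the claim on that ball.

For $|b|\ge r$, write $\Phi_s=M\Phi$ with $M$ diagonal and close to the identity. Put $\xi=-b/|b|$, $\xi_1=M^{-1}\xi$ and $\hat\xi=\xi_1/|\xi_1|$. Then
$$|\Phi_s-\xi|^2\ge\|M^{-1}\|^{-2}|\Phi-\xi_1|^2\ge\|M^{-1}\|^{-2}|\xi_1|\,|\Phi-\hat\xi|^2 .$$
Since $1+b\cdot\Phi_s=1-|b|+\frac12|b|\,|\Phi_s-\xi|^2$, it follows that
$$1+b\cdot\Phi_s\ge(1-o(1))\big(1-|b|\,\hat\xi\cdot\Phi\big),$$
uniformly in $b$ as $s\to1/2$. Also $e/\rho\to1$ uniformly as $a\to a_0$. By \eqref{strict},
$$\mathcal E(b)\le(1+o(1))(\Lambda_0-c_1r^2)<\mathcal E(0).$$
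This proves the claim.

Now fix $s<1/2$ close enough to $1/2$. Then
$$\Lambda(a)\le\mathcal E(0)=\Lambda_0-\pi(3-6s)(a-a_0)+O\big((a-a_0)^2\big),$$
which gives \eqref{deficit} on some interval $[a_0,a_0+\varepsilon]$.

Rescaling $y$ in the Rayleigh quotient shows that
\begin{equation}\label{lip}
|\log\Lambda(a)-\log\Lambda(\tilde a)|\le|\log(a/\tilde a)|\qquad(a,\tilde a>0).
\end{equation}
In particular $\Lambda$ is continuous. For $a\ge a_0+\varepsilon$ we use three published results.
\begin{itemize}
\item $\Lambda(a)$ is attained by a metric with at most finitely many conical singularities \cite{Pet}.
\item Every such metric satisfies $\lambda_1A\le\Lambda_0$, with equality only if it is homothetic to $g_0$ \cite{EGJ,CKM}.
\item $\limsup_{a\to\infty}\Lambda(a)\le12\pi<\Lambda_0$ \cite{G}.
\end{itemize}
Together with continuity, they give $\sup_{a\ge a_0+\varepsilon}\Lambda(a)<\Lambda_0$. This completes the proof of \eqref{deficit}. Finally, \eqref{lip} shows that $\Lambda_0-\Lambda(a)=O(|a-a_0|)$, so the exponent is optimal on both sides. \qed

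\end{document}
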